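\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\mincut}{mincut}
\newcommand{\R}{\mathbb R}
\newcommand{\symdiff}{\mathbin{\triangle}}

\title{Planar Mimicking Networks without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{mimicking network} of an edge-weighted graph $G$ with $k$ terminals
is a graph on the same terminals that agrees with $G$ on the minimum cut value
of every terminal bipartition.
Krauthgamer and Rika [SODA '13] proved that a planar $G$ has a mimicking network
that is a minor of $G$ and has $O(k^2 2^{2k})$ vertices,
and later reduced the bound to $O(k2^{2k})$.
Both proofs analyze how the cycles of the dual graph meet.

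We give a one-page proof of the stronger bound, in the explicit form $k2^{2k-3}$.
The analysis of the dual graph is replaced by one averaging step,
which rests on the fact that a simple bipartite planar graph on $n$ vertices
has at most $2n$ edges.
The same argument gives the bound $(k+g)2^{2k-3}$ for graphs of Euler genus $g$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A large network is often accessed only through a few of its vertices.
It then pays to replace the network, once and for all,
by a small one that looks the same from these vertices.
We consider this kind of compression for minimum cuts in undirected graphs,
using the terminology of \cite{KR13}.

A \emph{$k$-terminal network} $(G,c)$ consists of a graph $G$,
edge costs $c:E(G)\to\R^+$, and a set $Q\subseteq V(G)$ of $k\ge2$ \emph{terminals}.
Its \emph{size} is $|V(G)|$.
The \emph{cutset} $\delta(W)$ of a vertex set $W$ consists of the edges
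between $W$ and $V(G)\setminus W$, and its cost is the total cost of these edges.
We write $S\subset Q$ for a nonempty proper subset, and $\bar S:=Q\setminus S$.
A cutset is \emph{$S$-separating} if it equals $\delta(W)$ for some $W$ with $W\cap Q=S$,
and $\mincut_{G,c}(S,\bar S)$ is the least cost of such a cutset.

\begin{definition}[Mimicking Network \cite{HKNR98}]
Let $(G,c)$ and $(G',c')$ be networks with a common terminal set $Q$.
We call $(G',c')$ a \emph{mimicking network} of $(G,c)$ if
$$\mincut_{G',c'}(S,\bar S)=\mincut_{G,c}(S,\bar S)\qquad\text{for every } S\subset Q.$$
\end{definition}

Hagerup, Katajainen, Nishimura, and Ragde \cite{HKNR98} showed that
size $2^{2^k}$ always suffices.
The main theorem of Krauthgamer and Rika \cite{KR13} is that for planar $G$,
size $O(k^2 2^{2k})$ suffices and is attained by a minor of $G$.
They later improved this to $O(k2^{2k})$ \cite{KR20},
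the best bound we know of.
Karpov, Pilipczuk, and Zych-Pawlewicz \cite{KPZ17} proved that
exponential size is necessary even for planar networks.
Table~\ref{tab:results} collects these bounds.

\subsection{Our Results}
\label{sec:results}

\paragraph{(a) Planar graphs.}
Our main contribution (Section~\ref{sec:UB}) is a short, self-contained proof
of the following theorem, which implies the bounds of \cite{KR13} and \cite{KR20} just quoted.

\begin{theorem}\label{thm:planar}
If $(G,c)$ is a planar $k$-terminal network, then some minor of $G$
with at most $k2^{2k-3}$ vertices is, under suitable edge costs,
a mimicking network of $(G,c)$.
\end{theorem}

The network is the one constructed in \cite{KR13},
and the difficulty lies in bounding its size.
The proof in \cite{KR13} starts from a lemma about two minimum cuts.
It then translates cutsets into dual circuits and connected components into dual faces,
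bounds the number of branching vertices of two circuits by Euler's formula,
and sums over all pairs of circuits.
It also bounds the degrees in a circuit and the number of components
in the union of all circuits, and finally applies Euler's formula again.
The proof in \cite{KR20} follows the same route, and saves a factor of $k$
through a theorem that decomposes minimum cuts into elementary ones.

We keep the lemma about two cuts, and prove it in a few lines.
All the other steps above are replaced by a single averaging argument
(Lemma~\ref{lem:omit}), which needs neither a drawing of $G$ nor a decomposition of its cuts.

\paragraph{(b) Graphs on surfaces.}
Because planarity enters only through an edge count,
the proof carries over to every surface (Section~\ref{sec:genus}).
We have not seen the following bound in the literature.

\begin{theorem}\label{thm:genus}
If $(G,c)$ is a $k$-terminal network and $G$ embeds in a surface of Euler genus $g$,
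then some minor of $G$ with at most $(k+g)2^{2k-3}$ vertices is,
under suitable edge costs, a mimicking network of $(G,c)$.
\end{theorem}

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|cl|cl|}
\hline
Graph family & \multicolumn{2}{l|}{Lower bounds} & \multicolumn{2}{l|}{Upper bounds} \\
\hline\hline
General & $2^{\Omega(k)}$ & \cite{KR13,KhR14} & $2^{2^k}$ & \cite{HKNR98} \\
\hline
Planar & $2^{k-2}$ edges & \cite{KPZ17} & $O(k^2 2^{2k})$ & \cite{KR13} \\
 & & & $O(k2^{2k})$ & \cite{KR20} \\
 & & & $k2^{2k-3}$ & Theorem~\ref{thm:planar} \\
\hline
Euler genus $g$ & & & $(k+g)2^{2k-3}$ & Theorem~\ref{thm:genus} \\
\hline
\end{tabular}
\end{center}
\caption{Sizes of mimicking networks with $k$ terminals.}
\label{tab:results}
\end{table}

\subsection{Related Work}
\label{sec:related}

The bound for general graphs was improved in \cite{CE13,KhR14},
though it remains doubly exponential.
Size $O(k)$ suffices for bounded treewidth \cite{CSWZ00}.
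For planar graphs whose terminals lie on $\gamma$ faces there is a minor
of size $O(\gamma2^{2\gamma}k^4)$ \cite{KR20},
and for $\gamma=1$ there is a network of size $O(k^2)$ that need not be a minor \cite{GHP20}.
If an error factor of $1+\varepsilon$ is allowed,
then planar networks can be compressed to size nearly linear in $k$ \cite{CT25},
even in nearly linear time \cite{FGMPP26}.

Our averaging step adapts an idea from learning theory.
The auxiliary graph in Lemma~\ref{lem:omit} is an analogue of the
\emph{one-inclusion graph} of Haussler, Littlestone, and Warmuth \cite{HLW94},
which joins two members of a set system if they differ in one element.
Averaging its edges over the elements is a known technique,
used in Haussler's packing lemma \cite{Hau95}; see also \cite{SST26}.
There the graph is sparse because the VC-dimension is bounded,
whereas ours is sparse because it is a bipartite minor of $G$.
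The resulting product of factors $1-2/m$ is familiar from
Karger's contraction algorithm \cite{Kar93}.

\section{Upper Bound for Planar Graphs}
\label{sec:UB}

This section proves Theorem~\ref{thm:planar}.

\subsection{Technical Outline}
\label{sec:outline}

As in \cite{KR13}, we fix one minimum cutset for each terminal bipartition
and contract every edge that lies in none of them.
The task is therefore to count the connected components
that remain when all these cutsets are deleted.

Deleting two minimum cutsets leaves at most $k$ components (Lemma~\ref{lem:two}).
The new observation is that among any $m$ cutsets of a planar graph,
one can be omitted at the price of at most a $2/m$ fraction of the components
(Lemma~\ref{lem:omit}).
The reason is that only edges lying in a single cutset can reappear,
and these edges form a \emph{bipartite} graph on the components.
Omitting cutsets until two are left thus reduces the number of components
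by a factor of at most $\binom m2$ (Corollary~\ref{cor:many}).

\subsection{Preliminaries}
\label{sec:prelims}

We use two textbook facts: minors of planar graphs are planar,
and a simple bipartite planar graph on $n$ vertices has at most $2n$ edges.
We write $CC(G)$ for the set of connected components of $G$, viewed as vertex sets,
and $\symdiff$ for symmetric difference.
Note that $\delta(W\symdiff P)=\delta(W)\symdiff\delta(P)$ for all vertex sets $W,P$.

We may assume that every component of $G$ contains a terminal,
since deleting the others changes no minimum cut value.
To break ties, number the edges $e_1,e_2,\ldots$ and put
$\tilde c(e_j):=c(e_j)+\varepsilon2^j$,
with $\varepsilon>0$ so small that every strict inequality between
the $c$-costs of two edge sets also holds for $\tilde c$.
Distinct edge sets then have distinct $\tilde c$-costs.
For $S\subset Q$, let $E_S$ be the unique $S$-separating cutset of least $\tilde c$-cost.
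Then $c(E_S)=\mincut_{G,c}(S,\bar S)$ and $E_S=E_{\bar S}$.

\subsection{Proof of Theorem~\ref{thm:planar}}
\label{sec:proof}

The first lemma and the exchange idea behind it are due to Krauthgamer and Rika
\cite[Lemma~2.2]{KR13}; the form below is stated in \cite{KR20}.
It holds in every graph.

\begin{lemma}[Two cutsets]\label{lem:two}
For all $S,T\subset Q$, no component of $G\setminus(E_S\cup E_T)$ is free of terminals.
Hence this graph has at most $k$ components.
\end{lemma}

\begin{proof}
Suppose that a component $P$ has no terminal.
Then $P$ is not a component of $G$, so $\emptyset\ne\delta(P)\subseteq E_S\cup E_T$.
One of the two cutsets, say $E_S$, contains at least half of the $\tilde c$-cost of $\delta(P)$.
Write $E_S=\delta(W)$ with $W\cap Q=S$.
As $P$ has no terminal, $\delta(W\symdiff P)=E_S\symdiff\delta(P)$
is another $S$-separating cutset. Its $\tilde c$-cost is
$$\tilde c(E_S)+\tilde c(\delta(P))-2\,\tilde c(\delta(P)\cap E_S)\le\tilde c(E_S),$$
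which is impossible because $E_S$ is the unique minimizer.
\end{proof}

The second lemma concerns arbitrary cutsets, and is the only place where planarity is used.

\begin{lemma}[Omitting one cutset]\label{lem:omit}
Let $E_1,\ldots,E_m$ be cutsets of a planar graph $G$,
and suppose that $G\setminus\bigcup_j E_j$ has $n$ components.
Then for some $i$, the graph $G\setminus\bigcup_{j\ne i}E_j$
has at least $(1-\frac2m)n$ components.
\end{lemma}

\begin{proof}
Call an edge \emph{private} if it lies in $E_j$ for exactly one index $j$.
Let $H$ be the simple graph whose vertices are the $n$ components,
two of them being adjacent if a private edge joins them.
It is a minor of $G$, and so it is planar.

Write $E_j=\delta(W_j)$.
Each component $P$ lies entirely inside or entirely outside each $W_j$,
and we label it by $I(P):=\{j: P\subseteq W_j\}$.
An edge of $G$ from $P$ to $P'$ lies in $E_j$ if and only if $j\in I(P)\symdiff I(P')$.
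Hence the labels at the ends of an edge of $H$ differ in exactly one index,
which we call the \emph{color} of that edge.
In particular $H$ is bipartite, by the parity of $|I(P)|$, and has at most $2n$ edges.
Some color $i$ therefore appears on at most $2n/m$ edges of $H$.

Omitting $E_i$ from the union puts back exactly the private edges in $E_i$.
This merges components along the edges of $H$ of color $i$,
and each such edge lowers the number of components by at most one.
\end{proof}

\begin{corollary}[Many cutsets]\label{cor:many}
For all $m\ge2$ and $S_1,\ldots,S_m\subset Q$, not necessarily distinct,
the graph $G\setminus(E_{S_1}\cup\cdots\cup E_{S_m})$ has at most $k\binom m2$ components.
\end{corollary}

\begin{proof}
The case $m=2$ is Lemma~\ref{lem:two}.
For $m\ge3$, Lemma~\ref{lem:omit} and induction bound the number of components by
$\frac{m}{m-2}\cdot k\binom{m-1}2=k\binom m2$.
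\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $\hat E:=\bigcup_{S\subset Q}E_S$.
This union involves one cutset for each of the $2^{k-1}-1$ terminal bipartitions.
Listing one of them twice, we apply Corollary~\ref{cor:many} with $m=2^{k-1}\ge2$ and get
$$|CC(G\setminus\hat E)|\le k\binom{2^{k-1}}2\le k2^{2k-3}.$$
Obtain the minor $G'$ by contracting each component of $G\setminus\hat E$ to a vertex,
and let $c'$ give each edge of $G'$ the total $c$-cost of the edges it represents.
Since $E_{\{q\}}$ separates a terminal $q$ from all the others,
distinct terminals become distinct vertices, which serve as the terminals of $G'$.

The cuts of $G'$ correspond to those cuts of $G$ that split no component of $G\setminus\hat E$,
with the same cost and the same bipartition of the terminals.
For every $S\subset Q$ these include a minimum $S$-separating cut of $G$,
because $E_S\subseteq\hat E$.
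Thus $\mincut_{G',c'}(S,\bar S)=\mincut_{G,c}(S,\bar S)$.
\end{proof}

\section{Upper Bound for Graphs on Surfaces}
\label{sec:genus}

The two textbook facts have standard analogues for a surface of Euler genus $g$
(see \cite{MT01}).
Embeddability in the surface is preserved by taking minors,
and a simple bipartite graph on $n$ vertices that embeds in it has at most $2(n+g)$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
In the proof of Lemma~\ref{lem:omit}, the graph $H$ now has at most $2(n+g)$ edges.
Omitting the cutset of the rarest color thus leaves $n'\ge n-2(n+g)/m$ components, that is,
$$n'+g\ge\Big(1-\frac2m\Big)(n+g).$$
For two minimum cutsets, Lemma~\ref{lem:two} gives $n+g\le k+g$.
The induction in Corollary~\ref{cor:many}, applied to $n+g$,
now gives $n+g\le(k+g)\binom m2$ for $m$ minimum cutsets.
Take $m=2^{k-1}$ and contract as in the proof of Theorem~\ref{thm:planar}.
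\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

The proof works because the coefficient $2$ in the bipartite edge bound
equals the number of cutsets that Lemma~\ref{lem:two} can handle.
With the general planar bound of $3n$ edges, the induction would stop at three cutsets,
and Lemma~\ref{lem:two} has no analogue for three cutsets in general graphs.
Indeed, take $K_{3,t}$ with unit costs and with the side of size three as terminals.
Its three minimum cutsets cover all the edges and leave $t+3$ components.
As $K_{3,t}$ has no $K_5$ minor, this also shows that the construction itself
gives no size bound for $K_5$-minor-free graphs.

We do not narrow the gap between $\Omega(2^k)$ and $O(k2^{2k})$ for minors of planar networks,
which to our knowledge remains open.

\begin{thebibliography}{FGMPP26}

\bibitem[CE13]{CE13}
E.~W. Chambers and D.~Eppstein.
\newblock Flows in one-crossing-minor-free graphs.
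\newblock {\em J. Graph Algorithms Appl.}, 17(3):201--220, 2013.

\bibitem[CSWZ00]{CSWZ00}
S.~Chaudhuri, K.~V. Subrahmanyam, F.~Wagner, and C.~D. Zaroliagis.
\newblock Computing mimicking networks.
\newblock {\em Algorithmica}, 26:31--49, 2000.

\bibitem[CT25]{CT25}
Y.~Chen and Z.~Tan.
\newblock Cut-preserving vertex sparsifiers for planar and quasi-bipartite graphs.
\newblock In {\em ICALP}, 2025. arXiv:2407.10852.

\bibitem[FGMPP26]{FGMPP26}
A.~Filtser, G.~Goranci, A.~Momeni, N.~Patel, and M.~Probst Gutenberg.
\newblock Fully dynamic all-pairs min cuts on planar graphs via planar pattern emulators.
\newblock arXiv:2610.38730, 2026.

\bibitem[GHP20]{GHP20}
G.~Goranci, M.~Henzinger, and P.~Peng.
\newblock Improved guarantees for vertex sparsification in planar graphs.
\newblock {\em SIAM J. Discrete Math.}, 34(1):130--162, 2020.

\bibitem[Hau95]{Hau95}
D.~Haussler.
\newblock Sphere packing numbers for subsets of the Boolean $n$-cube with bounded
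  Vapnik--Chervonenkis dimension.
\newblock {\em J. Combin. Theory Ser. A}, 69(2):217--232, 1995.

\bibitem[HKNR98]{HKNR98}
T.~Hagerup, J.~Katajainen, N.~Nishimura, and P.~Ragde.
\newblock Characterizing multiterminal flow networks and computing flows in
  networks of small treewidth.
\newblock {\em J. Comput. Syst. Sci.}, 57:366--375, 1998.

\bibitem[HLW94]{HLW94}
D.~Haussler, N.~Littlestone, and M.~K. Warmuth.
\newblock Predicting $\{0,1\}$-functions on randomly drawn points.
\newblock {\em Inform. and Comput.}, 115(2):248--292, 1994.

\bibitem[Kar93]{Kar93}
D.~R. Karger.
\newblock Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm.
\newblock In {\em SODA}, pages 21--30, 1993.

\bibitem[KhR14]{KhR14}
A.~Khan and P.~Raghavendra.
\newblock On mimicking networks representing minimum terminal cuts.
\newblock {\em Inform. Process. Lett.}, 114(7):365--371, 2014.

\bibitem[KPZ17]{KPZ17}
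N.~Karpov, M.~Pilipczuk, and A.~Zych-Pawlewicz.
\newblock An exponential lower bound for cut sparsifiers in planar graphs.
\newblock In {\em IPEC}, 2017. arXiv:1706.06086.

\bibitem[KR13]{KR13}
R.~Krauthgamer and I.~Rika.
\newblock Mimicking networks and succinct representations of terminal cuts.
\newblock In {\em SODA}, 2013. arXiv:1207.6246.

\bibitem[KR20]{KR20}
R.~Krauthgamer and H.~(I.) Rika.
\newblock Refined vertex sparsifiers of planar graphs.
\newblock {\em SIAM J. Discrete Math.}, 34(1):101--129, 2020.

\bibitem[MT01]{MT01}
B.~Mohar and C.~Thomassen.
\newblock {\em Graphs on Surfaces}.
\newblock Johns Hopkins University Press, 2001.

\bibitem[SST26]{SST26}
Shattering, stars, and thresholds.
\newblock Preprint, arXiv:2612.37345, 2026.

\end{thebibliography}

\end{document}
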